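\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\HF}{\mathbf{HF}^-}
\newcommand{\Hred}{HF_{\mathrm{red}}}
\newcommand{\HM}{\widehat{HM}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[The cork twist without the Stein condition]{The cork twist on Floer homology without the Stein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the $0$--surgery on a symmetric link of two unknots with linking number $\pm1$. We give an exact formula for the rank of $1+\tau_*$ on the Heegaard Floer homology of $Y$, where $\tau$ exchanges the components. It shows that $\tau$ acts nontrivially whenever a knot obtained by blowing down one component has genus at least two, and it contains the theorem of Akbulut and Karakurt for Stein corks. The genus bound is sharp: for infinitely many links $\tau$ is isotopic to the identity. We also prove the conjecture of Akbulut and Karakurt on symplectically embedded corks, as a statement about $\spinc$ manifolds.
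\end{abstract}

\maketitle

\section{Introduction}

Cork twisting accounts for all exotic smooth structures on closed simply connected $4$--manifolds \cite{CFHS}, \cite{M}, and the simplest corks come from links. We call a link $L=K_1\cup K_2$ in $S^3$ \emph{symmetric} if it has the following properties.

\begin{itemize}
\item[({\bf 1})] Each $K_i$ is an unknot.
\item[({\bf 2})] An involution $\tau$ of $S^3$, which is part of the data, interchanges $K_1$ and $K_2$.
\item[({\bf 3})] The components have linking number $\pm1$.
\end{itemize}

\noindent Putting a dot on $K_1$ and the framing $0$ on $K_2$ gives a contractible $4$--manifold $W(L)$. The involution induced on $Y=\partial W(L)$ is the \emph{cork twist}, again written $\tau$. Following \cite{AK}, a symmetric link is \emph{admissible} if this handle diagram is Stein, that is:

\begin{itemize}
\item[({\bf 4})] As a knot in the solid torus $S^3\setminus K_1$, the component $K_2$ has a Legendrian front, in the standard form of \cite{Go2}, with $tb\geq1$.
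\end{itemize}

\noindent Akbulut and Karakurt \cite{AK} proved that $\tau$ acts nontrivially on $HF^+(-Y)$ when $L$ is admissible. Our aim is to find out what happens without ({\bf 4}).

Let $J_+$ and $J_-$ be the knots in $S^3$ obtained from $K_2$ by blowing down $K_1$ with framing $+1$ and $-1$. Orient $K_2$ as $\tau(K_1)$, and let $\varepsilon=\pm$ be the sign of $\mathrm{lk}(K_1,K_2)$. The $0$--surgery $S^3_0(J_+)$ is the $(1,1)$--surgery on $L$, so $\tau$ acts on it too. Recall the concordance invariant $V_0(J)=-\frac12d(S^3_1(J))$, a non-negative integer \cite{NW}. Floer homology is taken over $\F=\Z/2$.

\begin{thm}\label{main}
For every symmetric link $L$, with $Y=\partial W(L)$,
\begin{equation}\label{eq:rank}
\rank\bigl(1+\tau_*\,|\,HF^+(-Y)\bigr)=V_0(J_+)+\rank\bigl(1+\tau_*\,|\,\Hred(S^3_0(J_+))\bigr).
\end{equation}
The involution $\tau$ acts nontrivially on $HF^+(-Y)$ in each of the following cases.
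\begin{itemize}
\item[(a)] $V_0(J_+)>0$. This holds for all admissible links, and it holds if and only if $\tau$ moves the relative invariant of $W(L)$.
\item[(b)] $J_\varepsilon$ has genus $g\geq2$. In this case $1+\tau_*$ has rank at least $\dim\widehat{HFK}(J_\varepsilon,g)>0$ already on $\Hred(\pm Y)$.
\end{itemize}
\end{thm}

In view of (b), one might hope that $\tau$ acts nontrivially for every symmetric link except the Hopf link. This is false, for any Floer theory and any coefficients.

\begin{thm}\label{sharp}
For odd $m\geq3$, the two-bridge link $L_m=\mathfrak b(2m^2,2m-1)$ has an involution making it a symmetric link, for which $\partial W(L_m)=\pm\Sigma(2,2m-1,2m+1)$ and the cork twist is isotopic to the identity. For these links $J_\varepsilon$ has genus one.
\end{thm}

So the genus bound in (b) is optimal. When $J_\varepsilon$ has genus one and $V_0(J_+)=0$, formula \eqref{eq:rank} transfers the question to $S^3_0(J_+)$; we do not classify the links with trivial action in that case.

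The paper \cite{AK} ends with the conjecture that twisting a symplectically embedded cork always produces a fake copy of the ambient manifold. Fake copies are defined there for manifolds with a $\spinc$ structure, and we prove the conjecture in that sense.

\begin{thm}\label{fake}
Let $L$ be admissible, and give $W=W(L)$ a Stein structure coming from ({\bf 4}). Suppose that $W$ is symplectically embedded in a closed symplectic $4$--manifold $X$ with $b_2^+(X)\geq2$ and canonical $\spinc$ structure $\fs$. Let $(X',\fs')$ be the result of the cork twist. Then the Seiberg--Witten invariant $SW(X',\fs')$ is even. Hence $(X,\fs)$ and $(X',\fs')$ are homeomorphic but not diffeomorphic as $\spinc$ manifolds.
\end{thm}

The action of $\tau$ was first studied for Akbulut's cork in \cite{S} and \cite{AD}. After \cite{AK}, Lin, Ruberman and Saveliev \cite{LRS} proved that this cork is \emph{strong}, meaning that $\tau$ extends over no homology ball. Dai, Hedden and Mallick \cite{DHM} proved the same for several families of symmetric links, and further families appear in \cite{Mu}. Those results concern particular families, whereas Theorem \ref{main} applies to all symmetric links. Strongness itself can fail even for admissible links (Remark \ref{notstrong}).

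Our proof of Theorem \ref{main} uses neither contact invariants nor the equivariant surgery formula of \cite{HMSZ}. We pass from $Y$ to $S^3_0(J_+)$ by two surgery triangles. Neither triangle is symmetric, but the composite map is, and $\tau$ permutes the $\spinc$ structures of the target. The first triangle is a familiar tool for Mazur manifolds; see \cite{AK2}, \cite{CT}, and \cite{DLMS} for instanton homology. The slice--Bennequin obstruction behind (a) goes back to \cite{AM}. Theorem \ref{fake} rests on results of Echeverria \cite{E} and of Mark and Tosun \cite{MT}, together with the inflation of corks used in \cite{AK}.

Sections \ref{sec:links} and \ref{sec:HF} collect the topology and the Floer homology that we need. In Section \ref{sec:main} we derive Theorem \ref{main} from an equivariant exact sequence (Theorem \ref{sequence}) and give some corollaries. Theorems \ref{sharp} and \ref{fake} are proved in Sections \ref{sec:sharp} and \ref{sec:symp}.

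\section{Symmetric links and their surgeries}\label{sec:links}

Fix a symmetric link $L$. The involution preserves the orientation of $S^3$, since otherwise $\mathrm{lk}(K_1,\tau K_1)=-\mathrm{lk}(\tau K_1,K_1)$, contrary to ({\bf 3}). Write $Y_{p,q}$ for the surgery with coefficient $p$ on $K_1$ and $q$ on $K_2$, and $\mu_i$ for the meridian of $K_i$. Then
\[
Y_{0,0}=Y,\qquad Y_{0,\infty}\cong Y_{\infty,0}\cong S^1\times S^2,\qquad Y_{1,\infty}=S^3,\qquad Y_{1,q}=S^3_{q-1}(J_+).
\]
Passing to the mirror link reverses the orientations of $W(L)$ and $Y$, changes $\varepsilon$ to $-\varepsilon$, and replaces $J_\pm$ by the mirror $\overline{J_\mp}$.

Let $W_1=W(L)$, and let $W_2$ be the manifold obtained by exchanging the dot and the zero. Both have boundary $Y$, and $\tau$ extends to a diffeomorphism $W_1\to W_2$. Thus the cork twist replaces $W_1$ by $W_2$.

Attaching a $(-1)$--framed $2$--handle along $\mu_i$ gives a cobordism which raises the coefficient of $K_i$ by one. Let $C:Y\to Y_{1,1}$ be the cobordism obtained by attaching both of these handles. The involution extends over $C$, interchanging the handles.

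\begin{lemm}\label{homology}
The involution acts on $H_1(Y_{1,1})\cong\Z$ as multiplication by $-\varepsilon$.
\end{lemm}

\begin{proof}
The group is generated by $\mu_1$ and $\mu_2$ with the relation $\mu_1+\varepsilon\mu_2=0$, and $\tau_*\mu_1=\mu_2$.
\end{proof}

\begin{lemm}\label{cancel}
The union of $W_1$ and the cobordism $Y_{0,0}\to Y_{1,0}$ is diffeomorphic, relative to its boundary, to the union of $B^4$ and the cobordism $Y_{1,\infty}\to Y_{1,0}$ given by a $2$--handle along $K_2$.
\end{lemm}

\begin{proof}
The first manifold is $S^1\times B^3$ with $2$--handles along the disjoint curves $K_2$ and $\mu_1$. Attach the handle along $\mu_1$ first. It cancels the $1$--handle and leaves a $4$--ball with boundary $Y_{1,\infty}$.
\end{proof}

\begin{lemm}\label{legendrian}
If $L$ is admissible, then $V_0(J_+)>0$.
\end{lemm}

\begin{proof}
Let $P$ be a front for $K_2$ as in ({\bf 4}); it has winding number $\pm1$. Form the Legendrian satellite with pattern $P$ of the unknot with $tb=-1$. The contact framing of this unknot inserts one left-handed full twist, so the satellite has the knot type of $J_+$. Its Thurston--Bennequin number is $-1+tb(P)\geq0$ by \cite{NT}.

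By \cite{P1} and \cite{HW}, every Legendrian representative of a knot $J$ satisfies $tb+|rot|\leq2\nu^+(J)-1$, and $\nu^+(J)=0$ if and only if $V_0(J)=0$. Hence $V_0(J_+)>0$.
\end{proof}

\section{Heegaard Floer homology}\label{sec:HF}

Let $\cR=\F[[U]]$. For a closed oriented $3$--manifold $N$, let $\HF(N)$ be the completed minus version of Heegaard Floer homology, summed over all $\spinc$ structures (see \cite[Section 2]{MO}). It is a finitely generated $\cR$--module, naturally identified with the $\F$--dual of $HF^+(-N)$. Its torsion submodule is $\Hred(N)$. For a homology sphere $N$, the groups $\Hred(N)$ and $\Hred(-N)$ are naturally dual, and $\Hred(N)$ is a natural quotient of $HF^+(N)$. We normalize gradings so that the generator $1$ of $\HF(S^3)=\cR$ has degree $0$.

A cobordism $M$ induces an $\cR$--linear map $F_M$, the sum of the maps $F_{M,\fs}$ over all $\spinc$ structures. These maps are functorial under composition and natural under diffeomorphisms (\cite{OS3}, \cite{JTZ}, \cite{Z}). In this version they do not depend on base points or paths \cite{Z}. Between torsion $\spinc$ structures, $F_{M,\fs}$ has degree $(c_1(\fs)^2-2\chi(M)-3\sigma(M))/4$.

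\begin{thm}[\cite{OS2}, \cite{OS3}, \cite{MO}]\label{triangle}
Let $K\subset N$ be a knot with framing $\lambda$ and meridian $\mu$. The $2$--handle cobordisms induce an exact triangle
\[
\HF(N)\longrightarrow\HF(N_\lambda(K))\longrightarrow\HF(N_{\lambda+\mu}(K))\longrightarrow\HF(N).
\]
The first handle is attached along $K$, and the second along $\mu$ with framing $-1$.
\end{thm}

We also use the following standard facts.

\begin{itemize}
\item[(F1)] $\HF(S^1\times S^2)$ is free on two generators $\theta^+$ and $\theta^-=\gamma\cdot\theta^+$, where $\gamma$ generates $H_1$. The manifold $S^1\times B^3$ sends $1$ to $\theta^+$. A cobordism in which $\gamma$ is null-homologous sends $\theta^-$ to zero \cite{OS3}.
\item[(F2)] A homology ball $B$ with boundary $N$ has a \emph{relative invariant} $x_B=F_B(1)\in\HF(N)$. It has degree $0$ and generates $\HF(N)/\Hred(N)\cong\cR$ \cite{OS1}. Hence $\HF(N)=\cR x_B\oplus\Hred(N)$, and the relative invariants of two homology balls differ by a torsion element.
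\item[(F3)] For a knot $J$, let $\ft_j$ be the $\spinc$ structure on $S^3_0(J)$ whose first Chern class is $2j$ times a fixed generator. For $j\neq0$ the module $\HF(S^3_0(J),\ft_j)$ is torsion. If $J$ has genus $g\geq2$, then for $j=g-1$ it has dimension $\dim\widehat{HFK}(J,g)>0$ (\cite[Corollary 4.5]{OS4}, \cite{OS5}).
\item[(F4)] Modulo torsion, $\HF(S^3_0(J),\ft_0)$ is free of rank two. One generator has degree $\frac12-2V_0(J)$, and the degree of the other lies in $-\frac12+2\Z$ \cite[Proposition 4.12]{OS1}.
\end{itemize}

\begin{lemm}\label{order}
Let $f':\HF(S^3)\to\HF(S^3_{-1}(J))$ be the $2$--handle map. The annihilator of $f'(1)$ is the ideal $(U^{V_0(J)})$.
\end{lemm}

\begin{proof}
By Theorem \ref{triangle}, the annihilator is the image of the map $h':\HF(S^3_0(J))\to\HF(S^3)=\cR$. This map is nonzero, for otherwise the rank one module $\HF(S^3_{-1}(J))$ would surject onto the rank two module $\HF(S^3_0(J))$. It vanishes on torsion elements, so only $\ft_0$ contributes. The structure $\ft_0$ extends uniquely over the cobordism, and the corresponding map has degree $-\frac12$. The second generator in (F4) is sent to odd degree, hence to zero. The first is therefore sent to the nonzero element of degree $-2V_0(J)$, which is $U^{V_0(J)}$.
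\end{proof}

\section{Main theorem}\label{sec:main}

Let $L$ be a symmetric link and put $J=J_+$. Let $x_i\in\HF(Y)$ be the relative invariant of $W_i$, so that $\tau_*x_1=x_2$. Set $\delta=x_1+x_2$, which lies in $\Hred(Y)$ by (F2).

\begin{thm}\label{sequence}
The annihilator of $\delta$ is $(U^{V_0(J)})$, and there is a $\tau$--equivariant exact sequence of $\cR$--modules
\[
0\longrightarrow\cR/(U^{V_0(J)})\xrightarrow{\ 1\mapsto\delta\ }\Hred(Y)\xrightarrow{\ F_C\ }\Hred(S^3_0(J))\longrightarrow0,
\]
where $\tau$ acts trivially on the first term.
\end{thm}

\begin{proof}
Apply Theorem \ref{triangle} to $K_1\subset Y_{\infty,0}$ and to $K_2\subset Y_{1,\infty}$, in both cases with the framing $0$ of the diagram. We get exact triangles
\begin{gather*}
\HF(S^1\times S^2)\xrightarrow{\ f\ }\HF(Y)\xrightarrow{\ k\ }\HF(Y_{1,0})\xrightarrow{\ h\ }\HF(S^1\times S^2),\\
\HF(S^3)\xrightarrow{\ f'\ }\HF(Y_{1,0})\xrightarrow{\ k'\ }\HF(Y_{1,1})\xrightarrow{\ h'\ }\HF(S^3).
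\end{gather*}
Here $Y_{1,0}=S^3_{-1}(J)$, $Y_{1,1}=S^3_0(J)$ and $F_C=k'\circ k$. Since $\tau$ extends over $C$, the map $F_C$ is equivariant. Also $\tau_*\delta=\delta$.

The union of $S^1\times B^3$ and the cobordism defining $f$ is $W_2$. Hence $f(\theta^+)=x_2$. The knot $K_1$ generates $H_1(Y_{\infty,0})$, so $f(\theta^-)=0$ by (F1). Combining this with Lemma \ref{cancel}, we have
\begin{equation}\label{eq:key}
\ker k=\cR x_2,\qquad k(\delta)=k(x_1)=f'(1).
\end{equation}
As $\HF(Y)=\cR x_2\oplus\Hred(Y)$, the map $k$ is injective on $\Hred(Y)$. So $\delta$ has the same annihilator as $f'(1)$, and this is $(U^{V_0(J)})$ by Lemma \ref{order}.

Suppose that $y\in\Hred(Y)$ and $F_C(y)=0$. Then $k(y)$ lies in $\ker k'=\cR f'(1)=k(\cR\delta)$, and injectivity gives $y\in\cR\delta$. Conversely $F_C(\delta)=k'f'(1)=0$. This proves exactness in the middle.

Finally let $z\in\Hred(Y_{1,1})$. Since $\HF(S^3)$ is free, $h'(z)=0$, and so $z=k'(z')$ for some $z'$. Both $z$ and $\ker k'=\cR f'(1)$ are torsion, so $z'$ is torsion. Since $\HF(S^1\times S^2)$ is free, $h(z')=0$, and so $z'=k(y)$ for some $y$. By \eqref{eq:key} we may subtract a multiple of $x_2$ and assume that $y\in\Hred(Y)$. Then $F_C(y)=z$.
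\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By duality, $1+\tau_*$ has the same rank on $HF^+(-Y)$ as on $\HF(Y)=\cR x_1\oplus\Hred(Y)$. Its image in the latter is
\[
I=\cR\delta+(1+\tau_*)\Hred(Y).
\]
By Theorem \ref{sequence}, $F_C$ maps $I$ onto $(1+\tau_*)\Hred(S^3_0(J_+))$. The kernel of this surjection is $\cR\delta$, which has dimension $V_0(J_+)$. This proves \eqref{eq:rank}.

The same theorem shows that $\tau_*x_1\neq x_1$ if and only if $V_0(J_+)>0$. Together with Lemma \ref{legendrian}, this gives (a).

For (b), suppose first that $\varepsilon=+$. By Lemma \ref{homology}, $\tau$ interchanges $\ft_j$ and $\ft_{-j}$. So $1+\tau_*$ is injective on the sum of the groups $\HF(S^3_0(J_+),\ft_j)$ with $j>0$, and this sum lies in $\Hred(S^3_0(J_+))$. The latter is an equivariant quotient of $\Hred(Y)$. Therefore
\[
\rank\bigl(1+\tau_*\,|\,\Hred(Y)\bigr)\geq\sum_{j>0}\dim\HF(S^3_0(J_+),\ft_j)\geq\dim\widehat{HFK}(J_+,g)>0
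\]
by (F3). The rank on $\Hred(-Y)$ is the same by duality, and this group is a quotient of $HF^+(-Y)$. If $\varepsilon=-$, apply the argument to the mirror link. This replaces $Y$ by $-Y$ and $J_+$ by $\overline{J_-}$, and mirroring a knot changes neither its genus nor the dimension of its top knot Floer group.
\end{proof}

The paper \cite{AK} uses integer coefficients. The classes $x_i$ are reductions of integral classes, so in case (a) the integral action is also different from $\pm1$.

Case (a) gives a test for corks which needs no Stein structure. For admissible links it recovers the non-extension result of \cite{AK}.

\begin{cor}
If $V_0(J_+)>0$ or $V_0(\overline{J_-})>0$, then $\tau$ does not extend to a diffeomorphism of $W(L)$.
\end{cor}

\begin{proof}
An extension would fix the relative invariants of both $W(L)$ and $-W(L)$. Apply (a) to $L$ and to its mirror.
\end{proof}

Case (b) can often be read off from the Alexander polynomial.

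\begin{cor}\label{alexander}
Orient $K_2$ as $\tau(K_1)$. If $\Delta_L(t^{-1},t)$ has breadth at least $4$, then $\tau$ acts nontrivially on $\Hred(\pm Y)$.
\end{cor}

\begin{proof}
The exterior of $J_\varepsilon$ is a Dehn filling of the exterior of $L$. In it $\mu_1=-\mu_2$, and the core of the filling generates $H_1$. The filling formula for the Alexander polynomial gives $\Delta_{J_\varepsilon}(t)\doteq\Delta_L(t^{-1},t)$. So $J_\varepsilon$ has genus at least two.
\end{proof}

\section{Links with trivial cork twist}\label{sec:sharp}

We recall the standard description of the two-bridge link $\mathfrak b(p,q)$, where $p$ is even, $q$ is odd and $0<q<p$ \cite[Chapter 12]{BZ}. Its components are unknotted. Its group is $\langle a,b\mid aw=wa\rangle$, where $a$ and $b$ are meridians of $K_1$ and $K_2$, and
\[
w=b^{e_1}a^{e_2}b^{e_3}\cdots b^{e_{p-1}},\qquad e_i=(-1)^{\lfloor iq/p\rfloor}.
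\]
The word $w$ represents a parallel of $K_1$. Up to a sign convention, its framing is the exponent sum of $a$ in $w$, and the linking number is the exponent sum of $b$. The word $\bar w$ obtained by interchanging $a$ and $b$ plays the same role for $K_2$. Two involutions of $S^3$ exchange the components and fix the base point. They induce $a\leftrightarrow b$ and $a\leftrightarrow b^{-1}$, and we let $\tau$ be the first.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $p=2m^2$ and $q=2m-1$. Since $p/q=m+\frac12+\frac1{2q}$, we have $\lfloor jp/q\rfloor=jm+\lfloor j/2\rfloor$ for $0<j<q$. So the sequence $(e_i)$ consists of $m$ positive blocks of length $m$, separated by $m-1$ negative blocks of length $m+1$.

As $m$ is odd, the negative blocks contribute $-(m^2-1)/2$ to the exponent sum of each generator. The positive blocks begin alternately with $b$ and $a$, so they contribute $(m^2+1)/2$ to $b$ and $(m^2-1)/2$ to $a$. The exponent sums of $a$ and $b$ are therefore $0$ and $1$. Thus $L_m$ is symmetric, and $\pi_1(Y)=\langle a,b\mid w,\bar w\rangle$.

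Let $\Gamma$ be the semidirect product of $\pi_1(Y)$ with a group $\langle t\rangle$ of order two acting by $\tau_*$. Then $b=tat$ and $\Gamma=\langle a,t\mid t^2,w\rangle$, where
\[
w=(ta^{e_1})(ta^{e_2})\cdots(ta^{e_{p-1}})\,t.
\]
Put $u=ta$. A positive block becomes $u^m$, and a negative block becomes $tu^{-m-1}t$. Hence
\[
w=(AB)^{m-1}A,\qquad\text{where } A=u^mt,\quad B=u^{-m-1}t.
\]
With $z=AB$, the relation $w=1$ gives $A=z^{1-m}$ and $B=z^m$. Therefore $u^{2m+1}=AB^{-1}=z^{1-2m}$ and $t=u^{-m}z^{1-m}$. Conversely, these two equations imply $AB=z$ and $w=1$. So
\begin{equation}\label{eq:group}
\Gamma=\bigl\langle u,z\ \big|\ u^{2m+1}=z^{1-2m},\ (u^{-m}z^{1-m})^2=1\bigr\rangle.
\end{equation}

The element $c=u^{2m+1}$ is a power of each generator, so it is central. It has odd exponent sum in $t$, so $tc\in\pi_1(Y)$. Conjugation by $t$ equals conjugation by $tc$. Hence $\tau_*$ is an inner automorphism of $\pi_1(Y)$.

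The first relation in \eqref{eq:group} defines the group of the torus knot $T_{2m-1,2m+1}$. The element $u^{-m}z^{1-m}$ is a meridian, since $-m(2m-1)+(m-1)(2m+1)=-1$. So the unique index two subgroup $\pi_1(Y)$ of $\Gamma$ is the fundamental group of the double branched cover $\Sigma(2,2m-1,2m+1)$. For $m\geq3$ this is an aspherical Seifert manifold. By the Poincar\'e conjecture and \cite{Sc}, $Y$ is diffeomorphic to it. Since $Y$ is aspherical and $\tau_*$ is inner, $\tau$ is homotopic to the identity. For such Seifert manifolds, homotopic diffeomorphisms are isotopic \cite{BO}. So $\tau$ is isotopic to the identity.

By Theorem \ref{main}(b), $J_\varepsilon$ has genus at most one. If it were unknotted, Theorem \ref{sequence} for $L_m$ or its mirror would give $\Hred(Y)=0$. But then the Casson invariant of $Y$ would vanish \cite{OS1}, whereas it is nonzero for every Brieskorn sphere other than $S^3$.
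\end{proof}

These Brieskorn spheres were already known to bound Mazur manifolds \cite{CH}. What matters here is that they come from symmetric links with trivial twist.

\begin{rem}
The choice of involution is essential. For $L_3$, Fox calculus gives
\[
\Delta_{L_3}(a,b)\doteq3+ab+a^{-1}b^{-1}-a-b-a^{-1}-b^{-1}.
\]
For the involution $a\leftrightarrow b^{-1}$, the polynomial in Corollary \ref{alexander} is $t^2-2t+3-2t^{-1}+t^{-2}$, so this involution acts nontrivially. On the other hand, $V_0(J_+)=V_0(\overline{J_-})=0$ by Theorems \ref{main} and \ref{sharp}. Thus (b) applies where the relative invariants of $\pm W(L)$ are fixed, and where neither $L$ nor its mirror is admissible.
\end{rem}

\begin{rem}\label{notstrong}
Theorem \ref{main}(a) cannot be improved to say that the cork is strong. Non-strong corks are due to Hayden and Piccirillo \cite{HP}, who build them from Mazur-type manifolds. We record an admissible example in the same spirit, using the satellite construction of \cite{CFHH}.

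Let $A\cup B$ be admissible, and let $P$ be the pattern $B\subset S^3\setminus A$. Let $H_1\cup H_2$ be the Hopf link, and form the symmetric link $L=P(H_1)\cup P(H_2)$ from untwisted satellites. The link $P(H_1)\cup H_2$ is a copy of $B\cup A$. So $H_2$ has a front in $S^3\setminus P(H_1)$ with $tb\geq1$, and after stabilization one with $tb=0$. Its Legendrian satellite is a front for $P(H_2)$ with $tb\geq1$. Hence $L$ is admissible.

The $0$--surgery on the Hopf link is $S^3$. We obtain $\partial W(L)$ from it by replacing each surgery solid torus with the exterior of $A$ in $S^3_0(B)=\partial(S^1\times B^3)$. So $\partial W(L)$ bounds the union $Z$ of $B^4$ and two copies of $S^1\times B^3$, each attached along a neighborhood of $A$. This neighborhood includes into $S^1\times B^3$ as a homotopy equivalence, so $Z$ is contractible. The involution of $S^3$ extends over $B^4$, and then over $Z$ by interchanging the two copies.
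\end{rem}

\section{Symplectic embeddings of corks}\label{sec:symp}

In this section we use monopole Floer homology over $\F$ \cite{KM}. A homology ball $B$ with boundary $Y$ has a relative invariant $y_B\in\HM_\bullet(Y)$, whose degree does not depend on $B$. A contact structure $\xi$ on $Y$ has a homogeneous invariant $c(\xi)$, which pairs with $\HM_\bullet(Y)$ \cite{KMOS}. We need two results.

\begin{thm}[Echeverria \cite{E}]\label{natural}
Let $Z$ be a strong symplectic cobordism with concave end $(Y,\xi)$, convex end $(Y',\xi')$ and canonical $\spinc$ structure $\fs$. Then for all $y\in\HM_\bullet(Y)$,
\[
\langle\HM(Z,\fs)\,y,\,c(\xi')\rangle=\langle y,c(\xi)\rangle.
\]
\end{thm}

\noindent Applied to a contractible Stein domain $W$ with a Darboux ball removed, this gives $\langle y_W,c(\xi)\rangle=1$.

\begin{thm}[Mark--Tosun \cite{MT}]\label{divisor}
Let $W$ be a Weinstein domain symplectically embedded in a closed symplectic manifold $(X,\omega)$. Possibly after a deformation, $X\setminus W$ contains a Donaldson hypersurface, that is, a symplectic submanifold Poincar\'e dual to a positive multiple of $[\omega]$.
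\end{thm}

\noindent Such a deformation does not change the canonical $\spinc$ structure, the isotopy class of $W$, or the isotopy class of the contact structure on $\partial W$.

The next statement was known for the concave fillings built from Lefschetz fibrations, in its Heegaard Floer form \cite{P2}. Its extension to all concave fillings is the missing step identified in \cite{AK}.

\begin{prop}\label{cap}
Let $W$ be a contractible Stein domain with contact boundary $(Y,\xi)$, symplectically embedded in a closed symplectic $4$--manifold $X$ with $b_2^+(X)\geq2$. Let $V=X\setminus\operatorname{int}W$. For a homology ball $B$ with boundary $Y$, let $\fs_B$ be the $\spinc$ structure on $B\cup V$ extending the canonical one on $V$. Then
\[
SW(B\cup V,\fs_B)\equiv\langle y_B,c(\xi)\rangle\pmod 2.
\]
\end{prop}

\begin{proof}
We show that both sides factor through a one-dimensional Floer group.

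\smallskip
\noindent\emph{Step 1: a surface of square zero.} By Theorem \ref{divisor} we may assume that $V$ contains a Donaldson hypersurface. Let $D$ be one of its components. Then $D\cdot D$ is a positive multiple of the area of $D$. Since $SW(X,\fs_W)=\pm1$ by \cite{T}, the adjunction inequality shows that $D$ has genus $g\geq2$. Blow up $X$ at $D\cdot D$ points of $D$. By the blow-up formula this changes neither side of the congruence, so we may assume that $D\cdot D=0$.

Let $N=D\times D^2$ be a small neighborhood of $D$. Then $V^\circ=V\setminus\operatorname{int}N$ is a cobordism from $Y$ to $\Sigma=D\times S^1$. The canonical $\spinc$ structure restricts to a structure $\ft$ on $\Sigma$ with $\langle c_1(\ft),[D]\rangle=2-2g$, and $\HM_\bullet(\Sigma,\ft)\cong\F$ by \cite[Lemma 2.2]{KM2}. Using the canonical structure on $V^\circ$, set
\[
a_B=\HM(V^\circ)\,y_B\in\F.
\]

We will glue $V^\circ$ along $\Sigma$ to two manifolds, over each of which the classes pulled back from $H^1(D)$ extend. By the Mayer--Vietoris sequence, the $\spinc$ structures on such a union with given restrictions to the pieces differ by multiples $j\,\mathrm{PD}[D]$. Adding $j\,\mathrm{PD}[D]$ changes $c_1^2/4$ by $j(2-2g)$, which is nonzero unless $j=0$.

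\smallskip
\noindent\emph{Step 2: the closed invariant.} Since $c_1(\ft)$ is not torsion, there are no reducible solutions on $\Sigma$. The gluing theorem (\cite{MST}, \cite{KM}) then says that the pairing of $a_B$ with the relative invariant of $N$ counts the zero-dimensional moduli spaces on $B\cup V$, over the structures $\fs_B+j\,\mathrm{PD}[D]$. Only $j=0$ has formal dimension zero. Hence
\begin{equation}\label{eq:closed}
SW(B\cup V,\fs_B)\equiv e\,a_B\pmod 2,
\end{equation}
where $e\in\F$ does not depend on $B$.

\smallskip
\noindent\emph{Step 3: the contact invariant.} Let $\pi:E\to S$ be the disk cotangent bundle of a closed surface of genus $g$. Give $E$ the symplectic form $d\lambda+\eta\,\pi^*\sigma$, where $\lambda$ is the Liouville form, $\sigma$ is an area form on $S$, and $\eta>0$ is small. The zero section is symplectic and has square $2g-2\neq0$. In particular $\pi^*\sigma$ is exact near $\partial E$, so for small $\eta$ the boundary is still strongly convex. Call it $(Y',\xi')$. The class $c_1(\xi')$ is torsion, because it extends over $E$ and the intersection form of $E$ is nondegenerate.

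Blow up $E$ at $2g-2$ points of $S$, and rescale so that the proper transform has the same area as $D$. Let $Q$ be the complement of a neighborhood of this proper transform. The symplectic sum \cite{Go1} makes $Z=V^\circ\cup_\Sigma Q$ a strong symplectic cobordism from $(Y,\xi)$ to $(Y',\xi')$. Let $\fs_Z$ be its canonical $\spinc$ structure. The classes from $H^1(D)$ extend over $Q$ by means of $\pi$, so the composition law reads
\[
\HM(Q,\fs_Z|_Q)\,a_B=\sum_j\HM(Z,\fs_Z+j\,\mathrm{PD}[D])\,y_B.
\]
Both ends of $Z$ carry torsion $\spinc$ structures, and the terms on the right lie in distinct degrees. By Theorem \ref{natural}, the term $j=0$ pairs with $c(\xi')$ to give $\langle y_B,c(\xi)\rangle$. For $B=W$ this is nonzero, so the term $j=0$ is the one in the degree dual to $c(\xi')$. The other terms therefore pair to zero, for every $B$. Hence
\begin{equation}\label{eq:contact}
\langle y_B,c(\xi)\rangle=e'a_B,
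\end{equation}
where $e'\in\F$ does not depend on $B$.

\smallskip
For $B=W$, the left sides of \eqref{eq:closed} and \eqref{eq:contact} are both $1$ modulo $2$. So $e=e'=1$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fake}]
We have $X'=W_2\cup V$. By Proposition \ref{cap},
\[
SW(X',\fs')\equiv\langle y_{W_2},c(\xi)\rangle\pmod 2.
\]
The right side does not depend on $X$, so we may compute it from any one embedding. We use the inflated cork of \cite{AK}.

In the Stein diagram of $W$, represent $\mu_1$ by a horizontal strand running once over the $1$--handle, away from $K_2$. It has $tb=0$. Its connected sum with the right-handed trefoil of $tb=1$ has $tb=2$. Attach a Stein $2$--handle along this knot; the framing is $1$. The resulting Stein domain embeds symplectically in a closed symplectic manifold $X_0$ with $b_2^+\geq2$ (\cite{LM}, \cite{AO}).

In $W_2$, the curve $\mu_1$ bounds the cocore of the $2$--handle, and this disk induces the framing $0$. The disk, a genus one Seifert surface of the trefoil, and the core of the new handle combine to give an embedded torus of square $1$ in the twisted manifold $X_0'$. By the adjunction inequality all Seiberg--Witten invariants of $X_0'$ vanish. Therefore $\langle y_{W_2},c(\xi)\rangle=0$, and $SW(X',\fs')$ is even for every $X$.

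By Freedman's theorem $\tau$ extends over $W$ as a homeomorphism. This gives a homeomorphism $X\to X'$ which is the identity on $V$, and so takes $\fs$ to $\fs'$. No diffeomorphism takes $\fs$ to $\fs'$, because $SW(X,\fs)=\pm1$.
\end{proof}

\begin{rem}
Theorem \ref{fake} does not exclude a diffeomorphism $X\to X'$ which takes $\fs$ to some other $\spinc$ structure. We do not know whether one can exist.
\end{rem}

\begin{thebibliography}{DLMS}
\small
\bibitem[AD]{AD} S. Akbulut and S. Durusoy, \emph{An involution acting nontrivially on Heegaard-Floer homology}, Fields Inst. Commun. 47 (2005), 1--9.
\bibitem[AK]{AK} S. Akbulut and \c{C}. Karakurt, \emph{Action of the cork twist on Floer homology}, Proceedings of the G\"okova Geometry-Topology Conference 2011; arXiv:1104.2247.
\bibitem[AK2]{AK2} S. Akbulut and \c{C}. Karakurt, \emph{Heegaard Floer homology of some Mazur type manifolds}, Proc. Amer. Math. Soc. 142 (2014).
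\bibitem[AM]{AM} S. Akbulut and R. Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. 21 (1997).
\bibitem[AO]{AO} S. Akbulut and B. Ozbagci, \emph{On the topology of compact Stein surfaces}, Int. Math. Res. Not. (2002).
\bibitem[BO]{BO} M. Boileau and J.-P. Otal, \emph{Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert}, Invent. Math. 106 (1991).
\bibitem[BZ]{BZ} G. Burde and H. Zieschang, \emph{Knots}, 2nd ed., de Gruyter, 2003.
\bibitem[CH]{CH} A. Casson and J. Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. 96 (1981).
\bibitem[CFHH]{CFHH} T. Cochran, B. Franklin, M. Hedden and P. Horn, \emph{Knot concordance and homology cobordism}, Proc. Amer. Math. Soc. 141 (2013).
\bibitem[CT]{CT} J. Conway and B. Tosun, \emph{Mazur-type manifolds with $L$-space boundary}, Math. Res. Lett. 27 (2020).
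\bibitem[CFHS]{CFHS} C. Curtis, M. Freedman, W.-C. Hsiang and R. Stong, \emph{A decomposition theorem for $h$-cobordant smooth simply-connected compact $4$-manifolds}, Invent. Math. 123 (1996).
\bibitem[DLMS]{DLMS} A. Daemi, T. Lidman, M. Miller Eismeier and N. Saveliev, \emph{Mazur manifolds and instanton Floer homology}, arXiv:2611.36506.
\bibitem[DHM]{DHM} I. Dai, M. Hedden and A. Mallick, \emph{Corks, involutions, and Heegaard Floer homology}, J. Eur. Math. Soc. 25 (2023).
\bibitem[E]{E} M. Echeverria, \emph{Naturality of the contact invariant in monopole Floer homology under strong symplectic cobordisms}, Algebr. Geom. Topol. 20 (2020).
\bibitem[Go1]{Go1} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[Go2]{Go2} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. 148 (1998).
\bibitem[HP]{HP} K. Hayden and L. Piccirillo, \emph{New curiosities in the menagerie of corks}, arXiv:2005.08928.
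\bibitem[HMSZ]{HMSZ} K. Hendricks, A. Mallick, M. Stoffregen and I. Zemke, \emph{The link surgery formula and equivariant surgeries}, arXiv:2507.12809.
\bibitem[HW]{HW} J. Hom and Z. Wu, \emph{Four-ball genus bounds and a refinement of the Ozsv\'ath--Szab\'o tau invariant}, J. Symplectic Geom. 14 (2016).
\bibitem[JTZ]{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. 273 (2021).
\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.
\bibitem[KM2]{KM2} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).
\bibitem[KMOS]{KMOS} P. Kronheimer, T. Mrowka, P. Ozsv\'ath and Z. Szab\'o, \emph{Monopoles and lens space surgeries}, Ann. of Math. 165 (2007).
\bibitem[LRS]{LRS} J. Lin, D. Ruberman and N. Saveliev, \emph{On the Fr\o yshov invariant and monopole Lefschetz number}, J. Differential Geom. 123 (2023).
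\bibitem[LM]{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997).
\bibitem[MO]{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.
\bibitem[MT]{MT} T. Mark and B. Tosun, \emph{On Weinstein domains in symplectic manifolds}, arXiv:2512.04278.
\bibitem[M]{M} R. Matveyev, \emph{A decomposition of smooth simply-connected $h$-cobordant $4$-manifolds}, J. Differential Geom. 44 (1996).
\bibitem[MST]{MST} J. Morgan, Z. Szab\'o and C. Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. 44 (1996).
\bibitem[Mu]{Mu} T. Mukohara, \emph{Strong corks derived from the Akbulut cork}, arXiv:2601.02230.
\bibitem[NT]{NT} L. Ng and L. Traynor, \emph{Legendrian solid-torus links}, J. Symplectic Geom. 2 (2004).
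\bibitem[NW]{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).
\bibitem[OS1]{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem[OS2]{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).
\bibitem[OS3]{OS3} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).
\bibitem[OS4]{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).
\bibitem[OS5]{OS5} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).
\bibitem[P1]{P1} O. Plamenevskaya, \emph{Bounds for the Thurston--Bennequin number from Floer homology}, Algebr. Geom. Topol. 4 (2004).
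\bibitem[P2]{P2} O. Plamenevskaya, \emph{Contact structures with distinct Heegaard Floer invariants}, Math. Res. Lett. 11 (2004).
\bibitem[S]{S} N. Saveliev, \emph{A note on Akbulut corks}, Math. Res. Lett. 10 (2003).
\bibitem[Sc]{Sc} P. Scott, \emph{There are no fake Seifert fibre spaces with infinite $\pi_1$}, Ann. of Math. 117 (1983).
\bibitem[T]{T} C. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).
\bibitem[Z]{Z} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.
\end{thebibliography}

\end{document}
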